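# Full abstraction for Laurent's translation by erasing units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo, Frumin and Pérez gave two full abstraction theorems for Laurent's translation from classical to intuitionistic linear logic, read as a translation of session-typed processes. We derive both from one short lemma: the translation only inserts units, and these can be erased from the relational semantics. The same lemma gives a context that inverts the translation. This removes an appeal to completeness of the semantics in the original proof. We also show that observers must be allowed the binary mix rule, since one direction of the first theorem is otherwise false.

## 1. Introduction

Let $\mathrm{CP}_0$ be Wadler's calculus of classical processes [9] with the nullary mix rule, and let $\mathrm{CP}_{02}$ have binary mix as well. We write $\simeq$ for Atkey's observational equivalence [1] with observers from $\mathrm{CP}_{02}$, and $\simeq_0$ when observers are restricted to $\mathrm{CP}_0$.

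### Previous results

Laurent [7] defined a negative translation of classical into intuitionistic linear logic, parametrised by a formula $\mathbf R$. For $\mathbf R=1$ he showed that a sequent is provable with the mix rules exactly when its translation is intuitionistically provable.

Jaramillo, Frumin and Pérez [6] read this translation as a map from processes $P\vdash\Gamma$ to processes $P^\bullet\vdash\Gamma^\circ,w:1$. They also defined a *transformer context* $T_\Gamma[-]$ between the same types. Their main results are:

- **Full Abstraction (I).** $P$ and $Q$ are equivalent iff $P^\bullet$ and $Q^\bullet$ are. This is stated for $\mathrm{CP}_0$ and asserted for $\mathrm{CP}_{02}$ too.
- **Full Abstraction (II).** In $\mathrm{CP}_{02}$, $P$ and $Q$ are equivalent iff $T_\Gamma[P]$ and $T_\Gamma[Q]$ are.

Theirs is the only proof I know. It first calculates the denotations of auxiliary processes called synchronizers, and then calculates $\llbracket P^\bullet\rrbracket$ rule by rule. It next proves commutation laws for transformers, compares $P^\bullet$ with $T_\Gamma[P]$ in a second rule-by-rule induction, and develops a semantics of contexts.

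Finally, it treats observational equivalence as equality of denotations, citing adequacy. Adequacy shows only that equal denotations imply equivalence.

### What is new

**Theorem 1.** Let $P,Q\vdash\Gamma$ be processes of $\mathrm{CP}_{02}$, which includes $\mathrm{CP}_0$.

- **(a)** $\llbracket P^\bullet\rrbracket=\llbracket T_\Gamma[P]\rrbracket=\mathbb L_\Gamma(\llbracket P\rrbracket)$, for a bijection $\mathbb L_\Gamma$ depending only on $\Gamma$.
- **(b)** There is a context $U_\Gamma[-]$, depending only on $\Gamma$, such that $U_\Gamma[P^\bullet]\simeq P$, and $U_\Gamma[N]^\bullet\simeq N$ for every $N\vdash\Gamma^\circ,w:1$.
- **(c)** $P\simeq Q\iff P^\bullet\simeq Q^\bullet\iff T_\Gamma[P]\simeq T_\Gamma[Q]$.

Part (c) contains both full abstraction theorems, for all connectives. Part (a) contains the denotational results of [6] about translated processes. In particular, it gives full abstraction for equality of denotations in both calculi. Part (b) is new, and shows that the translation is a *bijection* on equivalence classes.

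The whole proof is Section 3, most of which recalls definitions. One erasure lemma handles the translation, the synchronizers, the transformers and the inverse context. No commutation laws are needed.

The $\mathrm{CP}_0$ version of (I), read literally with $\simeq_0$ on both sides, cannot be proved because it is false. The next theorem says what holds instead. It is not used for Theorem 1.

**Theorem 2.** Let $P,Q\vdash\Gamma$ be processes of $\mathrm{CP}_0$.

- **(a)** $P^\bullet\simeq_0Q^\bullet$ iff $P\simeq Q$. In particular, $P^\bullet\simeq_0Q^\bullet$ implies $P\simeq_0Q$.
- **(b)** $P\simeq_0Q$ does not in general imply $P^\bullet\simeq_0Q^\bullet$.

The ingredients have precedents. The two mix rules are known to identify $1$ with $\bot$; see [2]. Undoing a continuation-passing translation by definable, type-indexed maps goes back to Meyer and Wand [8]. The arrow notation below is borrowed from the shifts of polarised linear logic.

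## 2. Background

Types are
$$A,B::=1\mid\bot\mid A\otimes B\mid A⅋B\mid A\oplus B\mid A\&B\mid{!A}\mid{?A}.$$
Duality $A\mapsto A^\perp$ exchanges the connectives in consecutive pairs. Each type has a set of *points*, with $\llbracket A^\perp\rrbracket=\llbracket A\rrbracket$:
$$\llbracket1\rrbracket=\{*\},\quad \llbracket A\otimes B\rrbracket=\llbracket A\rrbracket\times\llbracket B\rrbracket,\quad \llbracket A_1\oplus A_2\rrbracket=\{(i,a):a\in\llbracket A_i\rrbracket\},$$
and $\llbracket!A\rrbracket$ is the set of finite multisets over $\llbracket A\rrbracket$. A point of a typing context $\Gamma$ assigns a point to each name.

As in [6], denotations and translations are defined on typing derivations, so "process" means typing derivation. We freely rename names injectively.

The table gives the typing rules and the relational semantics. The denotation $\llbracket P\rrbracket\subseteq\llbracket\Gamma\rrbracket$ consists of all points obtained from points of the premises by the last column.

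| Process | Premises | Conclusion | Points |
|---|---|---|---|
| $[x\leftrightarrow y]$ | none | $x:A^\perp,y:A$ | all $(a,a)$ |
| $x[\,]$ | none | $x:1$ | $*$ |
| $x().P$ | $\Gamma$ | $\Gamma,x:\bot$ | $\gamma\mapsto(\gamma,*)$ |
| $x[y].(P\mid Q)$ | $\Gamma,y:A$ and $\Delta,x:B$ | $\Gamma,\Delta,x:A\otimes B$ | $(\gamma,a),(\delta,b)\mapsto(\gamma,\delta,(a,b))$ |
| $x(y).P$ | $\Gamma,y:A,x:B$ | $\Gamma,x:A⅋B$ | $(\gamma,a,b)\mapsto(\gamma,(a,b))$ |
| $x[i].P$ | $\Gamma,x:A_i$ | $\Gamma,x:A_1\oplus A_2$ | $(\gamma,a)\mapsto(\gamma,(i,a))$ |
| $x.\mathrm{case}(P_i)_i$ | $\Gamma,x:A_i$ for $i=1,2$ | $\Gamma,x:A_1\&A_2$ | $(\gamma,a)$ from one $P_i$ gives $(\gamma,(i,a))$ |
| $!x(y).P$ | $?\Gamma,y:A$ | $?\Gamma,x:{!A}$ | $(\gamma_j,a_j)_{j=1}^k\mapsto(\sum_j\gamma_j,[a_1,\dots,a_k])$, $k\ge0$ |
| $?x[y].P$ | $\Gamma,y:A$ | $\Gamma,x:{?A}$ | $(\gamma,a)\mapsto(\gamma,[a])$ |
| weakening | $\Gamma$ | $\Gamma,x:{?A}$ | $\gamma\mapsto(\gamma,[\,])$ |
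| contraction | $\Gamma,x:{?A},x':{?A}$ | $\Gamma,x:{?A}$ | $(\gamma,\alpha,\beta)\mapsto(\gamma,\alpha+\beta)$ |
| cut $(\nu x)(P\mid Q)$ | $\Gamma,x:A$ and $\Delta,x:A^\perp$ | $\Gamma,\Delta$ | $(\gamma,a),(\delta,a)\mapsto(\gamma,\delta)$ |
| nullary mix $\mathbf 0$ | none | empty | $()$ |
| binary mix $P\mid Q$ | $\Gamma$ and $\Delta$ | $\Gamma,\Delta$ | $\gamma,\delta\mapsto(\gamma,\delta)$ |

*Configurations* are built from processes by weakening, contraction, the available mix rules, and *observed cuts* $C\mid_xD$. An observed cut is typed and interpreted as a cut, except that the point at $x$ is retained. A configuration is *closed* if it has no free names.

A closed configuration evaluates to a tuple $\theta$ of points for its observed names, written $C\Downarrow\theta$. The appendix recalls the evaluation rules. Two processes of the same type are *observationally equivalent* if $C[P]$ and $C[Q]$ have the same observations for every one-hole context $C[-]$ that makes them closed configurations. The hole may lie under prefixes.

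Like [6], we rely on one background fact, which does not involve the translation.

**Adequacy.** For closed $C$, we have $C\Downarrow\theta$ iff $\theta\in\llbracket C\rrbracket$.

This is Atkey's theorem [1] for $\mathrm{CP}_0$. Its extension to binary mix is stated without proof in [6], so the appendix supplies a proof. Since denotations are compositional, it follows that
$$\llbracket P\rrbracket=\llbracket Q\rrbracket\ \Longrightarrow\ P\simeq Q\qquad(P,Q\vdash\Gamma).\tag{1}$$
Since contexts compose, $\simeq$ is preserved by every process context.

## 3. Proof of Theorem 1

### 3.1 Erasure

Abbreviate
$${\uparrow}X=X\otimes\bot,\qquad{\downarrow}X=X⅋1.$$
Duality exchanges the two arrows. A *marked type* is a type in which some subformulas are written with these abbreviations. A marked typing context may also designate some names of type $1$ as *residual*, written $w:\mathbf R$. Marks are only bookkeeping and do not change the calculus.

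Let $|X|$ be $X$ with its arrows deleted. For contexts, $|\Gamma|$ also deletes the residual names. Define a bijection
$$e:\llbracket X\rrbracket\to\llbracket\,|X|\,\rrbracket$$
by $e(a,*)=e(a)$ at an arrow, and componentwise at all other connectives. Extend it to contexts by dropping the $*$ at each residual name. The *erased denotation* of $P\vdash\Gamma$ is
$$\|P\|=e(\llbracket P\rrbracket)\subseteq\llbracket\,|\Gamma|\,\rrbracket.$$
If $\Gamma$ has no marks, then $\|P\|=\llbracket P\rrbracket$.

We call the following six derived rules *padding*. Substitutions are simultaneous.

| Padding | Type of $P$ | Type of the result |
|---|---|---|
| ${\uparrow}_xP=x[x'].(P\{x'/x\}\mid[x\leftrightarrow w])$ | $\Gamma,x:X$ | $\Gamma,x:{\uparrow}X,w:\mathbf R$ |
| ${\downarrow}_xP=x(x').P\{x'/x,\,x/w\}$ | $\Gamma,x:X,w:\mathbf R$ | $\Gamma,x:{\downarrow}X$ |
| ${\uparrow}'_xP=x[x'].(P\{x'/x\}\mid x().\mathbf 0)$ | $\Gamma,x:X$ | $\Gamma,x:{\uparrow}X$ |
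| ${\downarrow}'_xP=x(x').(P\{x'/x\}\mid x[\,])$ | $\Gamma,x:X$ | $\Gamma,x:{\downarrow}X$ |
| $P\mid w[\,]$ | $\Gamma$ | $\Gamma,w:\mathbf R$ |
| $(\nu w)(P\mid w().\mathbf 0)$ | $\Gamma,w:\mathbf R$ | $\Gamma$ |

**Erasure Lemma.**

1. Padding does not change $\|P\|$.
2. Erased denotations obey the clauses of Section 2, with marked types in place of $A,B,A_i$ and marked contexts in place of $\Gamma,\Delta$.

*Proof.* (1) In the order listed, the padding rules act on points by
$$\begin{array}{lll}
(\gamma,a)\mapsto(\gamma,(a,*),*),&(\gamma,a,*)\mapsto(\gamma,(a,*)),&(\gamma,a)\mapsto(\gamma,(a,*)),\\
(\gamma,a)\mapsto(\gamma,(a,*)),&\gamma\mapsto(\gamma,*),&(\gamma,*)\mapsto\gamma.
\end{array}$$
Every $*$ shown is deleted by $e$.

(2) The clauses build points by pairing, tagging, forming multisets and adding multisets. The map $e$ commutes with these operations. The forwarder and cut clauses also equate a point of $X$ with a point of $X^\perp$, and $e$ is the same bijection on both. ∎

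So to compute $\|P\|$ we may simply delete the padding.

### 3.2 Transformers and their inverses

Call a process a *wire* if it has two non-residual names, whose erased types are dual, and its erased denotation is the identity relation. By the lemma, forwarders are wires, and cutting against a wire leaves an erased denotation unchanged apart from renaming.

For each marked type $X$ define $W_X^{x,y}\vdash x:|X|^\perp,\ y:X$ as follows. We omit the superscript when it is $x,y$.
$$\begin{aligned}
W_1&=[x\leftrightarrow y], & W_\bot&=[x\leftrightarrow y],\\
W_{X\otimes Y}&=x(u).y[v].(W_X^{u,v}\mid W_Y), & W_{X⅋Y}&=y(v).x[u].(W_X^{u,v}\mid W_Y),\\
W_{X_1\oplus X_2}&=x.\mathrm{case}(y[i].W_{X_i})_i, & W_{X_1\&X_2}&=y.\mathrm{case}(x[i].W_{X_i})_i,\\
W_{!X}&={!y(v)}.{?x[u]}.W_X^{u,v}, & W_{?X}&={!x(u)}.{?y[v]}.W_X^{u,v},\\
W_{{\uparrow}X}&={\uparrow}'_yW_X, & W_{{\downarrow}X}&={\downarrow}'_yW_X.
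\end{aligned}\tag{2}$$
Without marks, this is the usual η-expansion of a forwarder.

*Each clause of (2) yields a wire whenever its subprocesses are wires.* Indeed, the second, third and fourth rows produce exactly the diagonal pairs of points $(a,b)$, $(i,a)$ and $[a_1,\dots,a_k]$, respectively. The last row is padding. Hence every $W_X$ is a wire.

Laurent's translation of types for $\mathbf R=1$, in the one-sided form of [6], is
$$\begin{aligned}
1^\circ&={\uparrow}1, & \bot^\circ&=\bot,\\
(A\otimes B)^\circ&={\uparrow}({\downarrow}A^\circ\otimes{\downarrow}B^\circ), & (A⅋B)^\circ&=A^\circ⅋B^\circ,\\
(A\oplus B)^\circ&={\uparrow}({\downarrow}A^\circ\oplus{\downarrow}B^\circ), & (A\&B)^\circ&=A^\circ\&B^\circ,\\
(!A)^\circ&={\uparrow}\,!\,{\downarrow}A^\circ, & (?A)^\circ&={?}\,{\uparrow}{\downarrow}A^\circ.
\end{aligned}$$
His intuitionistic formula is $A^\bullet=(A^\circ)^\perp$. Clearly $|A^\circ|=A$ and $|A^\bullet|=A^\perp$. So (2) gives wires in both directions:
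$$W_{A^\circ}\vdash x:A^\perp,\ y:A^\circ,\qquad W_{A^\bullet}\vdash x:A,\ y:(A^\circ)^\perp.$$

The transformer $T_A$ of [6] is $W_{A^\circ}$, except that at $\otimes$ and $\oplus$ the outer ${\uparrow}'_y$ comes just after the input or case on $x$. This only moves padding, so $T_A$ is a wire too.

We now have two contexts.

- $T_\Gamma[-]$, as in [6], cuts each name of type $A$ in $\Gamma$ against $T_A$, and puts $w[\,]$ in parallel.
- $U_\Gamma[-]$ cuts each name of type $A^\circ$ in $\Gamma^\circ$ against $W_{A^\bullet}$, and cuts $w$ against $w().\mathbf 0$.

Both consist of cuts against wires and one padding step. Hence, for $P\vdash\Gamma$ and $N\vdash\Gamma^\circ,w:\mathbf R$,
$$\|T_\Gamma[P]\|=\llbracket P\rrbracket,\qquad\llbracket U_\Gamma[N]\rrbracket=\|N\|.\tag{3}$$

### 3.3 The translation

The translation of a cut uses a *synchronizer*
$$S_A^{x,y}\vdash x:{\uparrow}A^\bullet,\ y:{\uparrow}(A^\perp)^\bullet,\ w:\mathbf R.$$
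For $N\vdash\Delta,x:(A^\perp)^\circ,w:\mathbf R$, write
$$\sigma_x^AN=(\nu z)\big(({\downarrow}_xN)\{z/x\}\mid S_A^{x,z}\big)\ \vdash\ \Delta,\ x:{\uparrow}A^\bullet,\ w:\mathbf R.$$
Synchronizers are defined by recursion on the type:
$$\begin{aligned}
S_1&={\uparrow}_x{\downarrow}_x{\uparrow}_y[x\leftrightarrow y],\\
S_{B\otimes C}&={\uparrow}_x{\downarrow}_x\,x(u).\,\sigma_u^B\sigma_x^C{\uparrow}_y\,y[v].([u\leftrightarrow v]\mid[x\leftrightarrow y]),\\
S_{B_1\oplus B_2}&={\uparrow}_x{\downarrow}_x\,x.\mathrm{case}\big(\sigma_x^{B_i}{\uparrow}_y\,y[i].[x\leftrightarrow y]\big)_i,\\
S_{!B}&={\uparrow}_x{\downarrow}_x{\uparrow}_y\,{!y(v)}.{?x[u]}.{\downarrow}_vS_B^{u,v},
\end{aligned}$$
with $S_{A^\perp}^{x,y}=S_A^{y,x}$ for the other four connectives. The cases $1$ and $!B$ are the ones displayed in [6]; we have written out the rest.

Every $S_A$ is a wire, by induction on the size of $A$. For smaller $B$, the operation $\sigma^B$ is padding followed by a cut against a wire, so it can be deleted. Deleting the arrows and the $\sigma$'s leaves a clause of (2) applied to wires.

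In this notation, the translation $P^\bullet\vdash\Gamma^\circ,w:\mathbf R$ of [6] is
$$\begin{aligned}
[x\leftrightarrow y]^\bullet&={\uparrow}_y[x\leftrightarrow y]\qquad(y:1),\\
(x[\,])^\bullet&={\uparrow}_x\,x[\,],\\
(x[y].(P\mid Q))^\bullet&={\uparrow}_x\,x[y].({\downarrow}_yP^\bullet\mid{\downarrow}_xQ^\bullet),\\
(x[i].P)^\bullet&={\uparrow}_x\,x[i].{\downarrow}_xP^\bullet,\\
({!x(y)}.P)^\bullet&={\uparrow}_x\,{!x(y)}.{\downarrow}_yP^\bullet,\\
({?x[y]}.P)^\bullet&={?x[y]}.{\uparrow}_y{\downarrow}_yP^\bullet,\\
((\nu x)(P\mid Q))^\bullet&=(\nu x)({\downarrow}_xP^\bullet\mid\sigma_x^AQ^\bullet)\qquad(x:A\text{ in }P),\\
\mathbf 0^\bullet&=w[\,],\\
(P\mid Q)^\bullet&=(\nu u)\big(u[v].(P^\bullet\{v/w\}\mid Q^\bullet\{u/w\})\mid u(v).v().[u\leftrightarrow w]\big).
\end{aligned}$$
It commutes with the rules for $\bot$, $⅋$, $\&$, weakening and contraction.

The forwarder clause is printed in [6] without a restriction on the type, but it does not have the required type in general (for example, at $1\oplus1$). As usual, we therefore first replace each forwarder at a compound type $A$ by its η-expansion $W_A$. This does not change $\llbracket P\rrbracket$.

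We claim that
$$\|P^\bullet\|=\llbracket P\rrbracket.\tag{4}$$
In every clause but the last two, deleting the arrows and $\sigma$ gives back the original rule. For $\mathbf 0$, we have $\|w[\,]\|=\{()\}$. The points of $(P\mid Q)^\bullet$ are the $(\gamma,\delta,*)$ with $(\gamma,*)\in\llbracket P^\bullet\rrbracket$ and $(\delta,*)\in\llbracket Q^\bullet\rrbracket$, and this erases to the clause for mix. So (4) follows by induction from the Erasure Lemma.

### 3.4 Conclusion

**(a)** Let $\mathbb L_\Gamma=e^{-1}:\llbracket\Gamma\rrbracket\to\llbracket\Gamma^\circ,w:\mathbf R\rrbracket$. It inserts one $*$ for each arrow and one for $w$, so it is the map on denotations defined in [6]. Now apply (3) and (4).

**(b)** By (3) and (4),
$$\llbracket U_\Gamma[P^\bullet]\rrbracket=\|P^\bullet\|=\llbracket P\rrbracket,\qquad\|U_\Gamma[N]^\bullet\|=\llbracket U_\Gamma[N]\rrbracket=\|N\|.$$
Since $e$ is injective, (1) gives both equivalences.

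**(c)** By (a) and (1), $P^\bullet\simeq T_\Gamma[P]$ and $Q^\bullet\simeq T_\Gamma[Q]$. Contexts preserve $\simeq$, so
$$P\simeq Q\ \Rightarrow\ T_\Gamma[P]\simeq T_\Gamma[Q]\ \Rightarrow\ P^\bullet\simeq Q^\bullet\ \Rightarrow\ U_\Gamma[P^\bullet]\simeq U_\Gamma[Q^\bullet]\ \Rightarrow\ P\simeq Q,$$
where the last step is (b). ∎

## 4. Observers without binary mix

This section proves Theorem 2. Note that translated processes use neither mix rule.

A *run* of a process or configuration is a derivation, by the clauses of Section 2, that a point belongs to its denotation. Runs are Girard's experiments [5]. A run of a case contains a run of one branch, and a run of a server contains $k\ge0$ runs of its body.

### 4.1 The counterexample: Theorem 2(b)

Let $B=\bot\otimes\bot$. For $i=1,2$, let
$$P_i=x[i].\,x[u].(u().\mathbf 0\mid x().\mathbf 0)\ \vdash\ x:B\oplus B.$$
Intuitively, an observer would have to implement $1⅋1$, which needs binary mix. To cover all contexts we use an Euler-characteristic count, of the kind familiar from proof nets with mix [4].

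Define $\chi_A:\llbracket A\rrbracket\to\mathbb Z$ by recursion, omitting subscripts on the right:
$$\begin{aligned}
\chi_\bot(*)&=0,&\chi_1(*)&=1,\\
\chi_{A⅋A'}(a,b)&=\chi(a)+\chi(b),&\chi_{A\otimes A'}(a,b)&=\chi(a)+\chi(b)-1,\\
\chi_{?A}[a_1,\dots,a_k]&=\textstyle\sum_j\chi(a_j),&\chi_{!A}[a_1,\dots,a_k]&=1+\textstyle\sum_j(\chi(a_j)-1).
\end{aligned}$$
At both additives put $\chi(i,a)=\chi(a)$. By induction, $\chi_A(a)+\chi_{A^\perp}(a)=1$.

Consider a run in $\mathrm{CP}_0$ that uses the clause for $\mathbf 0$ exactly $z$ times and assigns the point $\gamma_x$ to each free name $x$. Then
$$\sum_x\chi(\gamma_x)=1-z.\tag{5}$$
This follows by induction on the run:

- A forwarder or $x[\,]$ gives the sum $1$, and $\mathbf 0$ gives the sum $0$.
- A tensor or a cut, observed or not, gives $(1-z_1)+(1-z_2)-1$.
- A server gives $1+\sum_j\big((1-z_j)-1\big)$.
- The other rules change neither side.

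By (5), every run of a closed $\mathrm{CP}_0$ configuration uses $\mathbf 0$ exactly once. Every run of $P_i$ uses it twice. So no run of a closed $C[P_i]$ enters the hole, and therefore $\llbracket C[P_1]\rrbracket=\llbracket C[P_2]\rrbracket$. By adequacy, $P_1\simeq_0P_2$.

The translated type, however, has a mix-free observer:
$$\begin{aligned}
N&={\downarrow}_x\,x(u).\,u[v].(v[\,]\mid u().{\uparrow}_xx[\,])&&\vdash x:B^\bullet,\\
M&={\downarrow}_x\,x.\mathrm{case}({\uparrow}_xN,{\uparrow}_xN)&&\vdash x:(B\oplus B)^\bullet.
\end{aligned}$$
The denotation of $M$ contains both points of its type. By (4), the closed configuration
$$(\nu w)(P_i^\bullet\mid w().\mathbf 0)\mid_xM$$
has the single observation $e^{-1}(i,(*,*))$. Hence $P_1^\bullet\not\simeq_0P_2^\bullet$. ∎

Since $\llbracket P_1\rrbracket\ne\llbracket P_2\rrbracket$, this also refutes the identification of $\simeq_0$ with equality of denotations.

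### 4.2 Proof of Theorem 2(a)

The relation $\simeq$ quantifies over more observers than $\simeq_0$. So by Theorem 1 it suffices to show that $P^\bullet\simeq_0Q^\bullet$ implies $P\simeq Q$. We turn the observed names of an observer into free names and then translate it.

Let $O_A$ be $A$ with each connective replaced by whichever of itself and its dual lies in $\{\bot,⅋,\oplus,?\}$. Then $O_{A^\perp}=O_A$ and $\llbracket O_A\rrbracket=\llbracket A\rrbracket$. Define $\tau_A^{x,y,o}\vdash x:A^\perp,y:A,o:O_A$ by
$$\begin{aligned}
\tau_1&=o().[x\leftrightarrow y],&\tau_{A\otimes B}&=o(p).x(u).y[v].(\tau_A^{u,v,p}\mid\tau_B),\\
\tau_{A_1\oplus A_2}&=x.\mathrm{case}(y[i].o[i].\tau_{A_i})_i,&\tau_{!A}&={!y(v)}.{?x[u]}.{?o[p]}.\tau_A^{u,v,p},
\end{aligned}$$
exchanging $x$ and $y$ for the dual types. By induction, $\llbracket\tau_A\rrbracket=\{(a,a,a):a\in\llbracket A\rrbracket\}$.

For each type $O$ built from $\bot,⅋,\oplus,?$, define a mix-free process $Z_O^o\vdash o:O^\bullet$ by
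$$\begin{aligned}
Z_\bot&=o[\,],&Z_{O⅋O'}&=o[p].(Z_O^p\mid Z_{O'}),\\
Z_{O_1\oplus O_2}&={\downarrow}_o\,o.\mathrm{case}({\uparrow}_oZ_{O_i})_i,&Z_{?O}&={!o(p)}.{\downarrow}_p{\uparrow}_pZ_O^p.
\end{aligned}$$
By erasure and induction, $\llbracket Z_O\rrbracket$ is all of $\llbracket O^\bullet\rrbracket$.

Now let $C[-]$ be a closing $\mathrm{CP}_{02}$ context. Replace each observed cut at type $A$ by two ordinary cuts with $\tau_A$ between them, leaving a fresh name $o$ free. This gives a process context $K[-]$ with $\llbracket K[P]\rrbracket=\llbracket C[P]\rrbracket$.

The translation works rule by rule, so $K[P]^\bullet=K^\bullet[P^\bullet]$ for a mix-free context $K^\bullet$ independent of $P$. Close each name $o$ of $K^\bullet$ by an observed cut against the appropriate $Z_O$, and cut $w$ against $w().\mathbf 0$. The result is a $\mathrm{CP}_0$ context $D[-]$. By (4),
$$e(\llbracket D[P^\bullet]\rrbracket)=\|K[P]^\bullet\|=\llbracket C[P]\rrbracket,$$
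and likewise for $Q$. By adequacy, if $D$ does not distinguish $P^\bullet$ from $Q^\bullet$, then $C$ does not distinguish $P$ from $Q$. ∎

## Appendix. Adequacy with binary mix

This is background common to our proof and that of [6]. We use the method of measuring experiments, as in [3].

**Evaluation.** Configurations are taken up to structural congruence, which [6] leaves implicit and we read in the standard way. Cut and mix are commutative. Adjacent cuts, mixes, weakenings and contractions on different names may be permuted when the result is well typed. A mix, weakening or contraction at the top of a process may be regarded as part of the configuration.

The evaluation rules can be read as the following steps, applicable anywhere in the configuration tree. Each step has a map that recovers the observation before the step from the one after it.

| Step | Observation at $x$ |
|---|---|
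| $(\nu x)(P\mid Q)\to P\mid_xQ$ | forgotten |
| $[x\leftrightarrow y]\mid_xD\to D\{y/x\}$, with $y$ observed | that of $y$ |
| $x[\,]\mid_xx().P\to P$ | $*$ |
| $x[y].(P\mid Q)\mid_xx(y).R\to P\mid_y(Q\mid_xR)$ | the pair of those at $y$ and $x$ |
| $x[i].P\mid_xx.\mathrm{case}(Q_j)_j\to P\mid_xQ_i$ | that of $x$, tagged with $i$ |
| ${!x(y)}.P\mid_x{?x[y]}.Q\to P\mid_yQ$ | the singleton of that at $y$ |
| (!W) ${!x(y)}.P\mid_xD\to D$, with $x$ weakened | $[\,]$ |
| (!C) ${!x(y)}.P\mid_xD\{x/x'\}\to{!x(y)}.P\mid_x({!x'(y)}.P\mid_{x'}D)$ | the sum of those at $x$ and $x'$ |

In (!W) and (!C), the server's other names are weakened and contracted, respectively. Finally, $\mathbf 0\Downarrow()$, and the two sides of a closed mix may be evaluated separately.

**Proof of adequacy.** Structural congruence preserves denotations. For each step $C\to C'$ with observation map $f$, the clauses of Section 2 give $\llbracket C\rrbracket=f(\llbracket C'\rrbracket)$, because runs of the two sides are assembled from the same runs of the subprocesses. In (!W), the family of runs of the server's body is empty. In (!C), it is split between the two copies. Hence $C\Downarrow\theta$ implies $\theta\in\llbracket C\rrbracket$.

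Conversely, fix a run for $\theta\in\llbracket C\rrbracket$. Its *size* counts its uses of all clauses except mix, weakening, contraction, server and observed cut. Congruence, (!W) and (!C) preserve the size. Every other step decreases it.

Move all top-level mixes, weakenings and contractions into the configuration, and call the remaining processes *threads*. We use lexicographic induction on the size and the number of threads. It suffices to find steps that decrease this pair whenever there is a thread.

Indeed, suppose there are no threads. One end of any cut has a type not of the form $?A$, and so comes from a thread. Hence there are no cuts, $C$ is a mix of $\mathbf 0$'s, and $C\Downarrow()$.

If some thread is a cut, apply the first step. Otherwise give each thread a *subject*, the name on which it first communicates. For a forwarder, choose its name of $?$-type if it has one, and either name otherwise. Its other name is then never contracted, and so is observed. We follow subjects through contractions.

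Take a minimal subconfiguration that contains a thread but has no thread whose subject is free in it. One exists because $C$ is closed. By minimality it has the form $D_1\mid_xD_2$, and each $D_i$ that contains a thread contains a thread $t_i$ with subject $x$.

By symmetry, assume that $x$ does not have a $?$-type in $D_1$. Then $t_1$ exists, and permuting the cut into $D_1$ gives the subconfiguration $t_1\mid_xD_2$. If $x$ has a $?$-type in $D_2$, then $t_1$ is a server, by our choice of subjects. There are two cases.

- **$D_2$ contains a thread.** Permute the cut towards $t_2$, applying (!C) at each contraction of $x$ on the way. We reach a cut between two threads on their common subject. Either one is a forwarder or they have dual prefixes. So a step applies that decreases the size.
- **$D_2$ contains no thread.** Then $x$ arises in $D_2$ from a finite tree of contractions whose leaves are weakenings. Applying (!C) and (!W) along this tree removes $t_1$ and all its copies. The size is unchanged and there is one thread fewer.

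In both cases the induction hypothesis gives $C\Downarrow\theta$. ∎

## References

1. R. Atkey. Observed communication semantics for classical processes. *ESOP 2017*, LNCS 10201, 56–82.
2. R. Atkey, S. Lindley and J. G. Morris. Conflation confers concurrency. In *A List of Successes That Can Change the World*, LNCS 9600, 2016.
3. D. de Carvalho, M. Pagani and L. Tortora de Falco. A semantic measure of the execution time in linear logic. *Theoretical Computer Science* 412, 2011.
4. A. Fleury and C. Retoré. The mix rule. *Mathematical Structures in Computer Science* 4, 1994.
5. J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50, 1987.
6. J. C. Jaramillo, D. Frumin and J. A. Pérez. Around classical and intuitionistic linear processes. *CONCUR 2024*, LIPIcs 311, 30:1–30:19. Full version: arXiv:2407.06391.
7. O. Laurent. Around classical and intuitionistic linear logics. *LICS 2018*.
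8. A. R. Meyer and M. Wand. Continuation semantics in typed lambda-calculi. *Logics of Programs*, LNCS 193, 1985.
9. P. Wadler. Propositions as sessions. *ICFP 2012*.
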